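\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\Ex}{\mathbb E}\newcommand{\Pro}{\mathbb P}
\newcommand{\one}{\mathbf 1}\newcommand{\mom}{\mathfrak m}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\im}{Im}

\title{Mobility edges for electromagnetic waves\\ in three-dimensional random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

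\begin{document}
\maketitle

\begin{abstract}
A transition between localized and propagating light in three-dimensional disordered media was predicted in the 1980s. Localization near the edges of a photonic band gap has been a theorem since 1997, but delocalization in the same media has remained unproved. In this paper, we establish the transition, in the dynamical sense, for the full Maxwell equations. We first construct a gyromagnetic photonic crystal with an isolated band of non-zero Chern number. For any such band and any strength of disorder that keeps the adjacent gaps open, we show that both ends of the band are localized, while the $p$-th moment of the energy carried by the band grows at least like $T^{p/3-14}$. The band therefore contains a mobility edge. The exponent $1/3$ is the value that scaling theory predicts at a three-dimensional Anderson transition.
\end{abstract}

\section{Introduction}

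We study the three-dimensional Maxwell equations
\begin{equation}\label{maxwell}
\eps(x)\,\partial_tE=\curl H,\qquad \mu(x)\,\partial_tH=-\curl E\qquad(x\in\R^3,\ t\in\R)
\end{equation}
in a disordered photonic crystal,
\begin{equation}\label{medium}
\eps(x)=(1+g\xi_j)\,\eps_0(x),\quad \mu(x)=\mu_0(x)\qquad\text{for }x\in Q_j=j+[0,1)^3,\ j\in\Z^3 .
\end{equation}
Here $\eps_0$ and $\mu_0$ are periodic, the $\xi_j\in[-1,1]$ are independent and identically distributed, and $0<g<1$. In terms of $\Psi=(\eps^{1/2}E,\mu^{1/2}H)$, whose squared modulus is proportional to the energy density, \eqref{maxwell} reads $i\partial_t\Psi=M\Psi$ with
\begin{equation}\label{M}
M=\begin{pmatrix}0&i\eps^{-1/2}\curl\,\mu^{-1/2}\\-i\mu^{-1/2}\curl\,\eps^{-1/2}&0\end{pmatrix}\quad\text{on }L^2(\R^3;\C^6).
\end{equation}

John \cite{John84,John87} and Anderson \cite{And} predicted that a disordered medium can have a \emph{photon mobility edge}, a frequency at which localized waves give way to waves that carry energy to infinity. Our goal is to prove that this happens. Let $\chi_j$ be the indicator function of $Q_j$. We measure transport by the moments
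\begin{equation}\label{moments}
\mom_p(f,T)=\frac1T\int_0^T\sum_{j\in\Z^3}|j|^p\,\Ex\big\|\chi_je^{-itM}f(M)\chi_0\big\|^2\,dt ,
\end{equation}
where $f\in C_c^\infty(0,\infty)$ selects a range of frequencies.

We shall construct a crystal $(\eps_0,\mu_0)$ with an isolated band of Chern number $\pm1$. Disorder broadens the band to an interval $I_g\subset(0,\infty)$. Let $\varphi(M)$ be the spectral projection onto $I_g$. Our main result, Theorem \ref{main}, applies to every band of non-zero Chern number. It states that the spectrum is pure point, with bounded moments, near both ends of $I_g$, whereas
\begin{equation}\label{intro-bound}
\mom_p(\varphi,T)\ge c_p\,T^{p/3-14}
\end{equation}
for all $p>0$ and all large $T$. Localization must therefore end at a frequency in the interior of $I_g$.

The principle that a non-zero Chern number forbids complete localization comes from the theory of the quantum Hall effect \cite{BES,AG}. Germinet, Klein and Schenker \cite{GKS} used it to obtain a mobility edge for the two-dimensional random Landau Hamiltonian, and Panati, Rojas-Molina and Rossi \cite{PRR} treated two-dimensional lattice Chern insulators. These are the results closest to ours. They deduce transport from the criterion of \cite{GK}, which gives the exponent $1/(2d)$ in dimension $d$, hence $1/6$ for $d=3$. We argue directly on a torus instead. Kitaev's real-space form of the Chern number \cite{Kit} splits there into four nearly independent random terms whose sum nearly vanishes, so each term is nearly deterministic. This gives the exponent $1/3$, and it needs no quantization theorem for the disordered system. A second difficulty is specific to Maxwell's equations. The operator has an infinite-dimensional kernel and photon branches that start at zero frequency, and the existence of an isolated Chern band has to be proved.

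The localized side of the problem is well understood. Figotin and Klein \cite{FK} proved localization of electromagnetic waves near gap edges; see also Combes, Hislop and Tip \cite{CHT}. Klein and Koines \cite{KK} obtained strong dynamical localization for general anisotropic classical waves. To our knowledge, no random Maxwell operator had been shown to have both localized and delocalized positive frequencies. The recent proof of absolutely continuous spectrum for the weakly disordered Anderson model \cite{OAI} concerns a scalar operator on $\Z^d$, and the vector nature of light is known to affect the transition \cite{SS,Yam}. Photonic Chern bands were proposed by Haldane and Raghu \cite{HR}. In three dimensions they have been found numerically \cite{Dev}, and their bulk-interface correspondence is proved in \cite{FSB}. Spectral gaps for a three-dimensional periodic Maxwell operator were obtained rigorously by Filonov \cite{Fil}.

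All media in this paper are of the following kind.
\begin{definition}
A medium is a pair $(\eps,\mu)$ of measurable $3\times3$ Hermitian matrix functions with $c\le\eps(x),\mu(x)\le C$ for some constants $0<c\le C$.
\end{definition}

Section 2 collects the assumptions and the basic spectral facts. Section 3 constructs the crystal. Section 4 states the main theorem and reduces it to two propositions. The key one, the bound \eqref{intro-bound}, is proved in Section 5. The appendices prove a Wegner estimate and band-edge localization.

We use the following notation.
\begin{enumerate}
\item $|j|$ is the maximum norm of $j\in\Z^3$, and $B_\ell(j)=\{i:|i-j|\le\ell\}$. The unit coordinate vectors are $e_1,e_2,e_3$.
\item $\T_L=\R^3/L\Z^3$ for $L\in\mathbb N$. Its cells are indexed by $\Lambda_L=(\Z/L\Z)^3$, with the periodic distance. The operator \eqref{medium}--\eqref{M} on $\T_L$ is $M^L=M^L(\xi)$, where $\xi\in[-1,1]^{\Lambda_L}$.
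\item Inner products are antilinear in the first variable, and $\|E\|_\eps^2=\langle E,\eps E\rangle$. The distance in this norm is $\dist_\eps$. Norms of operators are operator norms.
\item $u\wedge v=u_1v_2-u_2v_1$. The symbol $O(L^{-\infty})$ means $O(L^{-N})$ for every $N$.
\item Constants may depend on the crystal, on $g$ and on the law of $\xi_0$. They do not depend on $L$, $T$ or the configuration $\xi$.
\end{enumerate}

\section{Preliminaries}

\subsection{The Maxwell operator and Floquet--Bloch theory}

The operator $M$ is self-adjoint. For a Lipschitz function $\zeta$, the commutator $[M,\zeta]$ is a multiplication operator, and
\begin{equation}\label{comm}
\big|[M,\zeta](x)\big|\le C|\nabla\zeta(x)| .
\end{equation}
In particular $e^{-itM}$ has finite speed of propagation. Put $A=\curl\mu^{-1}\curl$. A number $\omega>0$ belongs to $\sigma(M)$ if and only if $A-\omega^2\eps$ is not invertible.

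On a torus, or with quasi-periodic boundary conditions, the squares of the positive eigenvalues $\omega_1\le\omega_2\le\cdots$ are the min-max values, modulo $\ker\curl$, of either of the quotients
\begin{equation}\label{minmax}
\frac{\|\curl E\|^2_{\mu^{-1}}}{\dist_\eps(E,\ker\curl)^2},\qquad
\frac{\|\curl H\|^2_{\eps^{-1}}}{\dist_\mu(H,\ker\curl)^2}.
\end{equation}
Comparison with the vacuum shows that the non-zero spectrum is discrete and that
\begin{equation}\label{count}
\tr\one_{(0,R]}(M^L)\le C_RL^3 .
\end{equation}

Let $M_0$ be the operator of a $\Z^3$-periodic medium. Its Bloch fibre $M_0(k)$ acts on the space $L^2_k\simeq L^2(Q_0)$ of fields with $\Psi(x+j)=e^{ik\cdot j}\Psi(x)$. The operator $e^{-ik\cdot x}M_0(k)e^{ik\cdot x}-M_0(0)$ is bounded and linear in $k$. Hence $\sigma(M_0(k))$ depends continuously on $k$, and $\sigma(M_0)=\bigcup_k\sigma(M_0(k))$.

\begin{definition}\label{chernband}
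An interval $[a,b]\subset\sigma(M_0)$ is an isolated band if there are $0<a_0<a$ and $b_0>b$ such that $(a_0,a)$ and $(b,b_0)$ contain no spectrum. The projections $P(k)=\one_{[a,b]}(M_0(k))$ then have finite rank and are smooth and periodic in $k$. We call $[a,b]$ a Chern band if the integer
\[
\Ch=\frac1{2\pi i}\int_{[-\pi,\pi]^2}\tr\big(P[\partial_{k_1}P,\partial_{k_2}P]\big)\,dk_1dk_2,
\]
which does not depend on $k_3$, is not zero.
\end{definition}

Let $P^0=\one_{[a,b]}(M_0)$. Its blocks $P^0_{jl}=\chi_jP^0\chi_l$ are the Fourier coefficients $(2\pi)^{-3}\int e^{ik\cdot(j-l)}P(k)\,dk$, so their trace norms decay faster than any power of $|j-l|$. Inserting the Fourier series of $P(k)$ in the definition of $\Ch$ gives
\begin{equation}\label{chernsum}
\sum_{u,v\in\Z^3}\tr\big(P^0_{0u}P^0_{uv}P^0_{v0}\big)\,u\wedge v=\frac{\Ch}{2\pi i}.
\end{equation}

\subsection{The random medium}

\begin{assum}\label{ass}
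The medium \eqref{medium} has the following properties.
\begin{enumerate}
\item[$(A_1)$] The $\Z^3$-periodic medium $(\eps_0,\mu_0)$ has a Chern band $[a,b]$.
\item[$(A_2)$] $0<g<1$ and $\dfrac{1+g}{1-g}<\min\Big\{\dfrac{a^2}{a_0^2},\dfrac{b_0^2}{b^2}\Big\}$.
\item[$(A_3)$] The $\xi_j$ are independent, with a common density that is smooth on $\R$, positive on $(-1,1)$ and zero elsewhere.
\end{enumerate}
\end{assum}

Condition $(A_2)$ says that the first of the following intervals is contained in the second:
\[
I_g=\Big[\frac a{\sqrt{1+g}},\frac b{\sqrt{1-g}}\Big],\qquad
O_g=\Big(\frac{a_0}{\sqrt{1-g}},\frac{b_0}{\sqrt{1+g}}\Big).
\]

\begin{lemma}\label{gaps}
For every configuration $\xi$ and every $L$, the operators $M$ and $M^L$ have no spectrum in $O_g\setminus I_g$. Almost surely, $I_g\subset\sigma(M)$.
\end{lemma}

\begin{proof}
Write $\eps=s\eps_0$ and $W=\eps_0^{-1/2}A\eps_0^{-1/2}$. Then $A-\omega^2\eps$ is invertible if and only if $W-\omega^2s$ is. For $\omega\in O_g\setminus I_g$, the values of $\omega^2s$ lie in a compact subset of one of the intervals $(a_0^2,a^2)$, $(b^2,b_0^2)$. These contain no spectrum of $W$, on $\R^3$ or on $\T_L$. If $m$ is the midpoint of the interval, then $\|\omega^2s-m\|_\infty<\dist(m,\sigma(W))$, and invertibility follows.

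Fix $\tau\in(-1,1)$. Almost surely there are arbitrarily large cubes on which all $\xi_j$ are arbitrarily close to $\tau$. Compactly supported Weyl sequences then show that $\sigma(M)$ contains $(1+g\tau)^{-1/2}[a,b]$. Letting $\tau$ run through the rationals gives the second claim.
\end{proof}

We fix $\varphi\in C_c^\infty(O_g)$ with $\varphi=1$ on $I_g$. For every configuration, $P=\varphi(M)$ and $P^L=\varphi(M^L)$ are the spectral projections onto $I_g$. The following Wegner estimate is proved in Appendix A.

\begin{proposition}\label{wegner}
For every compact $K\subset(0,\infty)$ there is $C$ such that $\Ex\tr\one_J(M^L)\le C|J|L^3$ for all $L$ and all intervals $J\subset K$.
\end{proposition}

\section{A photonic crystal with a Chern band}

This section shows that $(A_1)$ can be satisfied.

\begin{proposition}\label{crystal}
There is a $\Z^3$-periodic medium $(\eps_0,\mu_0)$, with $\eps_0$ real and scalar, that has a Chern band with $\Ch=\pm1$.
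\end{proposition}

The crystal imitates an electrical circuit; circuits with Chern bands were proposed in \cite{HBF}. Dielectric rings act as capacitors and are coupled by magnetic cores. A separate dielectric scaffold keeps the two photon branches at low frequency.

\subsection{Rings, cores and the inductance matrix}

Let $r=1/100$, and let $(s,\vartheta,z)$ be cylindrical coordinates about a given point and axis. We call $\{s\le2r,\ |z|\le r\}$ the \emph{cylinder} and $R=\{r<s<2r,\ |z|<r\}$ the \emph{ring}. Define
\[
h=\frac1{2r}\min\Big\{1,\log_2\frac{2r}s\Big\}\,e_z\ \text{ on the cylinder},\qquad h=0\ \text{ elsewhere}.
\]
With $\mathbf t=\one_R\nabla\vartheta/2\pi$ and $\eps_*=\pi/(r\log2)$, a direct computation gives
\begin{equation}\label{ring}
\curl h=\eps_*\mathbf t,\qquad\int\mathbf t\cdot\curl h=1 .
\end{equation}
Every field $F$ that is curl-free on $R$ is therefore of the form
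\begin{equation}\label{period}
F=\nabla\psi+\Big(\int F\cdot\curl h\Big)\mathbf t\quad\text{on }R .
\end{equation}

The crystal has four kinds of parts.
\begin{enumerate}
\item The \emph{scaffold} is the set of points at maximum-norm distance less than $r/2$ from the edges of the lattice $\Z^3$.
\item The \emph{beads} are the rings about the midpoints of the edges, with axes along the edges.
\item The \emph{electric rings} $R_\alpha$, where $\alpha=(j,\pm)\in\Z^3\times\{\pm\}$, have axis $e_3$ and centres $j+(\frac12,\frac12,\frac12\pm3r)$. Their fields are denoted by $h_\alpha$ and $\mathbf t_\alpha$.
\item The \emph{cores} $V_q$ form a periodic family of smooth bounded domains, finitely many per cell. Their closures are disjoint from each other and from the closed electric rings. Each closure lies in a \emph{box}, by which we mean the convex hull of the open cubes of side $1/4$ about the centres of two adjacent cells. Each core carries a positive Hermitian weight $\mu_q$.
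\end{enumerate}
Boxes do not meet the scaffold or the beads.

The field $h_\alpha$ is curl-free on each core. Let $h_{q\alpha}=h_\alpha-\nabla\psi_{q\alpha}$ be its projection, in $L^2(V_q)$ with weight $\mu_q$, onto the orthogonal complement of $\nabla H^1(V_q)$. The \emph{inductance matrix} is
\[
G_{\alpha\beta}=\sum_qG^q_{\alpha\beta},\qquad G^q_{\alpha\beta}=\int_{V_q}\overline{h_{q\alpha}}\cdot\mu_qh_{q\beta}.
\]

\begin{lemma}\label{induct}
Let $(\mathfrak h_{\alpha\beta})$ be a periodic Hermitian matrix that couples only equal or adjacent cells. For every large enough $\tau$, the cores and their weights can be chosen so that $G=\mathfrak h+\tau$.
\end{lemma}

\begin{proof}
Each core will be a thin neighbourhood of a polygonal graph that meets the cylinders only in segments parallel to the axis and contained in $\{s<r\}$. The period of $h_\alpha$ along a loop is the signed number of its passages through the cylinder $\alpha$. For each $\alpha$ we take a loop that passes once through cylinder $\alpha$ and meets no other. For each pair $\alpha\ne\beta$ in equal or adjacent cells we take three more graphs, which meet no cylinders except $\alpha$ and $\beta$:
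\begin{itemize}
\item two loops that pass once through each of the two cylinders, one with equal and one with opposite signs;
\item a connected graph that contains a loop passing once through $\alpha$ only and a loop passing once through $\beta$ only.
\end{itemize}
By general position, these finitely many graphs and their translates can be made disjoint. We thicken them, and later discard those that we do not use.

Give a thickened loop through both cylinders a constant scalar weight. One of the fields $h_\beta\mp h_\alpha$ is a gradient on it, so $G^q_{\alpha\beta}=\pm G^q_{\alpha\alpha}\ne0$. These two loops can thus add any real number to $G_{\alpha\beta}$.

On the third core, start with $\mu_q=1$ and put $u=h_{q\alpha}$, $v=h_{q\beta}$. These fields are real, curl-free and divergence-free, hence analytic. Their periods show that they are linearly independent. We claim that $u\times v\not\equiv0$. Otherwise $v=fu$ near a point where $u\ne0$. Taking the curl and the divergence gives $\nabla f=0$, and analyticity then contradicts independence. Choose a non-zero smooth $\chi\ge0$ with compact support in $\{u\times v\ne0\}$. For small real $\lambda$ set
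\[
\mu_q=1+i\lambda\chi\,(uv^{\mathsf T}-vu^{\mathsf T}).
\]
The $\lambda$-derivatives of $h_{q\alpha}$ and $h_{q\beta}$ are gradients, so they are orthogonal to $u$ and $v$. Hence
\[
\partial_\lambda G^q_{\alpha\beta}\big|_{\lambda=0}=i\int\chi\,|u\times v|^2\ne0 .
\]
Thus $\im G^q_{\alpha\beta}$ takes both signs. Multiplying $\mu_q$ by a positive constant gives it any non-zero value.

We match first the imaginary parts and then the real parts of the off-diagonal entries of $\mathfrak h$. The loops through a single cylinder add arbitrary positive numbers to the diagonal entries, which completes the proof.
\end{proof}

We apply the lemma to the model of Qi, Wu and Zhang \cite{QWZ}. In terms of the Pauli matrices, its Bloch symbol is
\[
\mathfrak h(k)=d(k)\cdot\sigma,\qquad d(k)=(\sin k_1,\ \sin k_2,\ 1-\cos k_1-\cos k_2).
\]
We have $|d|^2=1+2(1-\cos k_1)(1-\cos k_2)\in[1,9]$. The map $d/|d|$ takes the value $-e_3$ only at $k_1=k_2=0$, which is a regular point. It therefore has degree $\pm1$, and both eigenbundles of $\mathfrak h(k)$ have Chern number $\pm1$. Fix cores with $G=\mathfrak h+\tau$ and $\tau>3$, and put
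\[
\nu_\pm(k)=(\tau\mp|d(k)|)^{-1/2},\qquad\text{so that}\quad 0<\min\nu_-\le\max\nu_-<\min\nu_+ .
\]

\subsection{Proof of Proposition \ref{crystal}}

For a large constant $K$ and a small constant $\delta$, define
\[
\eps=\begin{cases}\eps_*&\text{on the electric rings},\\K&\text{on the scaffold},\\\delta&\text{elsewhere},\end{cases}
\qquad
\mu=\begin{cases}\mu_q&\text{on }V_q,\\1&\text{on the beads},\\\delta&\text{elsewhere}.\end{cases}
\]
Let $U$ be the union of the electric rings and the scaffold, and $V$ the union of the cores and the beads. Constants in this proof do not depend on $\delta$ or on $k\in[-\pi,\pi]^3$.

\medskip\noindent\emph{Step 1: quasimodes.}
Extend each $\psi_{q\alpha}$ to an $H^1$ function supported in a small neighbourhood of $V_q$, taking $\psi_{q\alpha}=0$ if $V_q$ misses the cylinder $\alpha$. Put
\[
H_\alpha=h_\alpha-\sum_q\nabla\psi_{q\alpha},\qquad B_\alpha=\sum_q\one_{V_q}\mu_qh_{q\alpha}=\one_V\mu H_\alpha .
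\]
Each term of $B_\alpha$ is divergence-free in $\R^3$ and compactly supported in a box. By the Poincar\'e lemma with compact supports, it is the curl of an $L^2$ field compactly supported in that box. Let $E_\alpha$ be the sum of these fields. It vanishes on the scaffold and is curl-free on each $R_\beta$, and
\[
\int E_\alpha\cdot\curl h_\beta=\int B_\alpha\cdot h_\beta=G_{\beta\alpha}.
\]
By \eqref{period}, after subtracting gradients supported near the rings we have $E_\alpha=G_{\beta\alpha}\mathbf t_\beta$ on $R_\beta$. We make all these choices covariant under translations.

Let $u$ be a Bloch sequence with $Gu=\nu^{-2}u$, where $\nu=\nu_\pm(k)$, and let $|u|$ be its norm over one cell. Set $E=i\nu\sum u_\alpha E_\alpha$ and $H=\sum u_\alpha H_\alpha$. By \eqref{ring},
\[
i\curl H=\nu\,\one_U\eps E,\qquad-i\curl E=\nu\,\one_V\mu H .
\]
Hence $\Psi_u=(\eps^{1/2}E,\mu^{1/2}H)\in L^2_k$ satisfies
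\begin{equation}\label{quasi}
\|(M_0(k)-\nu)\Psi_u\|\le C\sqrt\delta\,|u|,\qquad\|\Psi_u\|\ge|u|/\nu .
\end{equation}
The map $u\mapsto\Psi_u$ is linear on each eigenline, and it is continuous and periodic in $k$.

\medskip\noindent\emph{Step 2: two low eigenvalues.}
Let $\rho\ge0$ be smooth and supported in $(-r/2,r/2)^3$, with integral one. For $n=1,2,3$ put
\[
w_n(x)=e_n\int_0^1\rho(x-se_n)\,ds,\qquad\text{so that}\quad\dv w_n=\rho-\rho(\cdot-e_n).
\]
Let $k\ne0$. The field $J=\sum_{n,j}y_ne^{ik\cdot j}w_n(\cdot-j)$ is supported in the scaffold. It is divergence-free when $y\in\C^3$ lies in the plane $\sum y_n(1-e^{-ik_n})=0$, and then $J=\curl H$ for some $H\in L^2_k$. Let $h^{(n)}$ be the field $h$ of the bead on the edge from $0$ to $e_n$. For every curl-free $F$,
\[
y_n=\int J\cdot h^{(n)}=\int(H-F)\cdot\curl h^{(n)} .
\]
The last integral is over the bead, so $\dist_\mu(H,\ker\curl)\ge c|y|$. Also $\|J\|_{\eps^{-1}}^2\le C|y|^2/K$. By \eqref{minmax}, $\omega_2(k)^2\le C/K$ with $C$ independent of $K$. We fix $K$ so that $\omega_2(k)\le\frac12\min\nu_-$ for all $k\ne0$.

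\medskip\noindent\emph{Step 3: $\inf_{k\ne0}\omega_5(k)\to\infty$ as $\delta\to0$.}
Let $\mathcal LF\in\C^5$ consist of the three numbers $\int F\cdot w_n$ and the two numbers $\int F\cdot\curl h_{(0,\pm)}$. For a quasi-periodic $\phi$,
\[
\mathcal L\nabla\phi=\big(e^{ik_1}-1,\ e^{ik_2}-1,\ e^{ik_3}-1,\ 0,\ 0\big)\int\rho\phi .
\]
Since $|\int\rho e^{ik\cdot x}|\ge c$, for $k\neq0$ the gradients are mapped onto the line spanned by $\mathcal L\nabla e^{ik\cdot x}$.

Suppose that $k\ne0$ and $\omega_5(k)\le R_0$. In the span of the first five electric eigenfields choose $E$ such that $\|E\|_\eps=1$ and $\mathcal LE$ lies on this line. Then $\|\curl E\|_{\mu^{-1}}\le R_0$, so $\|\curl E\|\le CR_0$ and $\|\one_U\curl E\|\le R_0\sqrt\delta$. Expanding in Fourier series, we write
\[
E=\nabla\phi+F,\qquad F=ye^{ik\cdot x}+F',\qquad y\in\C^3,\quad\|F'\|_{H^1}\le C\|\curl E\| .
\]
Changing $y$ by a multiple of $k$, we arrange that $\mathcal LF=0$. For $n\le3$, the $n$-th component of $\mathcal L(ye^{ik\cdot x})$ is $y_n\int\rho e^{ik\cdot x}\,dx\int_0^1e^{isk_n}ds$, whose modulus is at least $c|y_n|$. Thus $|y|\le C\|F'\|$ and $\|F\|_{H^1}\le CR_0$.

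If the claim fails, we obtain such fields $E_m,F_m$ along sequences $\delta_m\to0$ and $k_m\to k$, with $R_0$ fixed and possibly $k=0$. A subsequence of $F_m$ converges in $L^2_{\rm loc}$ to a field $F\in L^2_k$ that is curl-free on $U$ and has $\mathcal LF=0$.

We show that $F$ is a gradient on $U$. On the rings this follows from \eqref{period}. The scaffold is a union of convex rods, one for each edge. On the rod from $j$ to $j+e_n$ choose the primitive $\psi$ of $F$ with $\int\rho(\cdot-j)\psi=0$. Since $\int F\cdot w_n(\cdot-j)=0$, the same normalization holds at the other end. The primitives therefore agree where rods overlap. Thus $F=\nabla\psi$ on $U$ with $\psi$ quasi-periodic. As $U$ is Lipschitz, $\psi$ extends to a quasi-periodic $H^1_{\rm loc}$ function on $\R^3$. Since $E_m$ is $\eps$-orthogonal to gradients,
\[
1=\|E_m\|_\eps\le\big\|F_m-\nabla(e^{i(k_m-k)\cdot x}\psi)\big\|_\eps .
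\]
The field on the right tends to zero on $U$ and is bounded in $L^2$ off $U$, where $\eps=\delta_m$. This is a contradiction.

\medskip\noindent\emph{Step 4: conclusion.}
Take $\delta$ so small that $\omega_5(k)\ge2\max\nu_+$ for $k\ne0$. By \eqref{quasi}, $M_0(k)$ has an eigenvalue within $C\sqrt\delta$ of each of $\nu_-(k)$ and $\nu_+(k)$. For small $\delta$ these can only be $\omega_3(k)$ and $\omega_4(k)$. So the range of $\omega_3$ is separated from the rest of the spectrum by a distance independent of $\delta$. By continuity the gaps persist at $k=0$, and we obtain an isolated band with projections $P(k)$ of rank one.

For $u$ in the eigenline belonging to $\nu_-(k)$, \eqref{quasi} gives $\|(1-P(k))\Psi_u\|\le C\sqrt\delta\,|u|$. For small $\delta$, the map $u\mapsto P(k)\Psi_u$ is therefore an isomorphism of line bundles, and $\Ch=\pm1$.\qed

\medskip\noindent\textbf{Remark.} Dividing $\eps$ and $\mu$ by $\delta$ only rescales the frequencies. The crystal then consists of dielectric and magnetic parts placed in vacuum, and it is gyrotropic only inside some of the cores.

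\section{Main results}

We call $\omega>0$ \emph{localized} if it has an open neighbourhood $J$ in which the spectrum of $M$ is almost surely pure point and
\begin{equation}\label{loc}
\Ex\sup_{|f|\le1}\big\|\chi_j\,(f\one_J)(M)\,\chi_0\big\|\le Ce^{-c|j|^{1/6}},
\end{equation}
the supremum being over Borel functions. In the spirit of \cite{GK}, we define the transport exponents
\[
\beta(f)=\limsup_{p\to\infty}\limsup_{T\to\infty}\frac{\log^+\mom_p(f,T)}{p\log T},\qquad
\beta(\omega)=\inf_{J\ni\omega}\ \sup_{f\in C_c^\infty(J)}\beta(f),
\]
where $J$ runs over open intervals in $(0,\infty)$. Near a localized frequency all moments are bounded, so $\beta(\omega)=0$ there.

\begin{theorem}\label{main}
There are media that satisfy Assumption \ref{ass}. For every such medium, $I_g$ is almost surely a connected component of $\sigma(M)$, and there are non-random frequencies
\[
\min I_g<\omega_-\le\omega_*\le\omega_+<\max I_g
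\]
with the following properties.
\begin{enumerate}
\item[(1)] Every frequency in $[\min I_g,\omega_-)\cup(\omega_+,\max I_g]$ is localized, while $\omega_-$ and $\omega_+$ are not.
\item[(2)] $\beta(\omega_*)\ge1/3$.
\item[(3)] For every $p>0$ there is $c_p>0$ such that $\mom_p(\varphi,T)\ge c_pT^{p/3-14}$ for all large $T$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} The frequencies $\omega_\pm$ are mobility edges in the dynamical sense, as in \cite{GKS}. We do not prove that $\omega_-<\omega_+$, nor that there is absolutely continuous spectrum. Gyrotropy is essential to the method, since $\Ch=0$ when $\eps_0$ and $\mu_0$ are real.

The proof rests on two propositions, both under Assumption \ref{ass}.

\begin{proposition}\label{edges}
Both endpoints of $I_g$ are localized.
\end{proposition}

This is a version of the results of \cite{FK,KK}. Appendix B gives a short proof in the form that we need.

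\begin{proposition}\label{key}
For every $p>0$ there is $c_p>0$ such that $\mom_p(\varphi,T)\ge c_pT^{p/3-14}$ for all large $T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{crystal} gives $(A_1)$, and $(A_2)$ holds for small $g$. The statement on $\sigma(M)$ is Lemma \ref{gaps}. Part (3) is Proposition \ref{key}, and it implies $\beta(\varphi)\ge1/3$.

Suppose that $\beta(\omega)<1/3$ for every $\omega\in I_g$. By compactness there are finitely many $f_n\in C_c^\infty(O_g)$ with $\beta(f_n)<1/3$ and $\sum f_n=1$ on $I_g$. Then $P=\sum f_n(M)$, so $\mom_p(\varphi,T)^{1/2}\le\sum\mom_p(f_n,T)^{1/2}$. This gives $\beta(\varphi)\le\max\beta(f_n)<1/3$, a contradiction. Hence some $\omega_*\in I_g$ satisfies (2).

The frequencies in $I_g$ that are not localized form a closed set. This set contains $\omega_*$ and, by Proposition \ref{edges}, neither endpoint of $I_g$. We take $\omega_-$ and $\omega_+$ to be its minimum and maximum.
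\end{proof}

It remains to prove Proposition \ref{key}.

\section{Proof of Proposition \ref{key}}

We first show that slow transport makes sharply varying functions of $M^L$ local. Given an integer $\ell\ge2$, let $\Gamma_j=\sum_{|i-j|=\ell}\chi_i$. Let $\zeta_j$ be a cutoff with $0\le\zeta_j\le1$ and $|\nabla\zeta_j|\le C$ that equals one on the cells of $B_{\ell-1}(j)$ and is compactly supported inside the cube formed by the cells of $B_\ell(j)$. If $L\ge2\ell+1$, multiplication by $\zeta_j$ can be regarded as a map from $L^2(\R^3)$ to $L^2(\T_L)$. Put
\[
Z_j=\int_{-T}^T\big\|\Gamma_je^{-itM}P\chi_j\big\|\,dt .
\]
By taking adjoints and using stationarity, $\|\chi_le^{itM}P\chi_0\|$ has the same law as $\|\chi_{-l}e^{-itM}P\chi_0\|$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{Z}
\Ex Z_j\le2T\,\ell^{-p/2}\,\mom_p(\varphi,T)^{1/2}.
\end{equation}

\begin{lemma}\label{local}
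Suppose that the configurations of $M$ and $M^L$ agree on $B_\ell(j)$.
\begin{enumerate}
\item[(a)] For each fixed $f\in C_c^\infty(\R)$, we have $\|f(M^L)\chi_j-\zeta_jf(M)\chi_j\|=O(\ell^{-\infty})$.
\item[(b)] If $f(\omega)=\int_{-T}^Te^{-it\omega}\check f(t)\,dt$, then
\[
\|f(M^L)P^L\chi_j-\zeta_jf(M)P\chi_j\|\le\|\check f\|_{L^1}\big(CZ_j+O(\ell^{-\infty})\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{comm}, $\|(M^L\zeta_j-\zeta_jM)\Psi\|\le C\|\Gamma_j\Psi\|$. Duhamel's formula gives
\begin{equation}\label{duhamel}
\big\|e^{-itM^L}\zeta_j\Psi-\zeta_je^{-itM}\Psi\big\|\le C\int_{-|t|}^{|t|}\|\Gamma_je^{-isM}\Psi\|\,ds .
\end{equation}
If $\Psi=\chi_j\Psi$, the right side vanishes for $|t|\le c\ell$, by finite speed of propagation. The Fourier transform of $f$ decays rapidly, and (a) follows. For (b), use (a) to replace $P^L\chi_j$ by $\zeta_jP\chi_j$. Then apply \eqref{duhamel} to vectors $P\chi_j\Psi$ and integrate against $\check f$.
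\end{proof}

\subsection{Four corner sums}

From now on $L=20\ell$. For $i\in\Lambda_L$ and $n=1,2$, let $\theta_n(i)=1$ if $0\le i_n<L/2$, and let $\theta_n(i)=0$ otherwise. With $\theta=(\theta_1,\theta_2)$, put
\[
S(i,j,l)=(\theta(j)-\theta(i))\wedge(\theta(l)-\theta(i))
=\theta(i)\wedge\theta(j)+\theta(j)\wedge\theta(l)+\theta(l)\wedge\theta(i).
\]
Both components of $\theta$ jump at the four corners $\kappa_1=(0,0)$, $\kappa_2=(L/2,0)$, $\kappa_3=(0,L/2)$ and $\kappa_4=(L/2,L/2)$. Let $D_q(R)$ be the column of all $i\in\Lambda_L$ with $|(i_1,i_2)-\kappa_q|\le R$. The four columns $D_q(3\ell)$ are disjoint.

For an operator $F$ on $L^2(\T_L)$ with blocks $F_{ij}=\chi_iF\chi_j$, define
\[
X_q(F)=\sum_{i\in D_q(\ell)}\ \sum_{j,l\in B_\ell(i)}\tr(F_{ij}F_{jl}F_{li})\,S(i,j,l),\qquad q=1,\dots,4 .
\]
These are truncated versions of the sums in \cite{ASS,Kit}. All the operators that we insert will have norm at most $C$ and, by \eqref{count}, rank at most $CL^3$.

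\begin{lemma}\label{corner}
Let $F$, $F'$ and $\Pi$ have norm at most $C$ and rank at most $CL^3$.
\begin{enumerate}
\item[(a)] If $\|(F-F')\chi_j\|\le\Delta$ for all $j\in D_q(2\ell)$, then $|X_q(F)-X_q(F')|\le CL^{12}\Delta$.
\item[(b)] If $\Pi$ is a projection and $\|\Pi_{ij}\|\le\Delta$ whenever $|i-j|>\ell$, then $\big|\sum_{q=1}^4X_q(\Pi)\big|\le CL^{12}\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $L^9$ triples, and each block has trace norm at most $CL^3$. This gives (a). For (b), sum over all triples in $\Lambda_L$. Since $\Pi^2=\Pi$,
\[
\sum_{i,j,l}\tr(\Pi_{ij}\Pi_{jl}\Pi_{li})\,\theta(i)\wedge\theta(j)=\sum_{i,j}\tr(\Pi_{ij}\Pi_{ji})\,\theta(i)\wedge\theta(j)=0
\]
by antisymmetry. By cyclicity, the sum with weight $S$ vanishes too. If $j,l\in B_\ell(i)$ and $S(i,j,l)\ne0$, then neither $\theta_1$ nor $\theta_2$ is constant on the triple, so $i$ lies in some $D_q(\ell)$. Every other non-zero term contains a block of norm at most $\Delta$.
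\end{proof}

For a configuration $\xi$ on $\Lambda_L$, let $\xi^q$ equal $\xi$ on $D_q(3\ell)$ and zero elsewhere. Note that $\xi$ and $\xi^q$ agree on $B_\ell(j)$ for every $j\in D_q(2\ell)$.

\begin{lemma}\label{endpoint}
Uniformly in the configuration, $X_1(P^L(\xi))=\dfrac{\Ch}{2\pi i}\,L+O(L^{-\infty})$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}(a), $P^L\chi_j$ is, up to $O(L^{-\infty})$, supported in the cells of $B_\ell(j)$ and determined by the configuration there. Lemma \ref{corner} then gives, modulo $O(L^{-\infty})$,
\[
X_1(P^L(\xi))\equiv X_1(P^L(\xi^1))\equiv-\sum_{q>1}X_q(P^L(\xi^1))\equiv-\sum_{q>1}X_q(P^L(0))\equiv X_1(P^L(0)).
\]
In the last expression we may replace the blocks by those of $P^0$, by Lemma \ref{local}(a) and the rapid decay of $P^0_{jl}$. For $|u|\le\ell$ and $n=1,2$ we have $\sum_{|i_n|\le\ell}(\theta_n(i+u)-\theta_n(i))=u_n$. Since $i_3$ takes $L$ values,
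\[
\sum_{i\in D_1(\ell)}S(i,i+u,i+v)=L\,u\wedge v\qquad(|u|,|v|\le\ell).
\]
The claim now follows from the periodicity of $P^0$ and \eqref{chernsum}.
\end{proof}

\subsection{Filling the band}

Fix $0<\gamma<1/3$, and let $\ell=\lfloor T^\gamma\rfloor$ with $T$ large. Let $\xi$ be a random configuration on $\Lambda_L$. Put $\eta=c_0L^{-3}$ and
\[
\lambda_m=\min I_g-1+m\eta,\qquad\Pi_m=\one_{(-\infty,\lambda_m]}(M^L)P^L\qquad(0\le m\le m_*).
\]
Here $m_*\le CL^3$ is the first index with $\lambda_{m_*}>\max I_g$. Thus $\Pi_0=0$ and $\Pi_{m_*}=P^L$. We shall show that, if transport is slow, $X_1(\Pi_m)$ cannot move from $0$ to the value given by Lemma \ref{endpoint}.

Let $\mathcal G_m$ be the event that $M^L$ has no eigenvalue in $I_g\cap[\lambda_m-\eta,\lambda_m+\eta]$. By Proposition \ref{wegner} we can fix $c_0$ so that $\Pro(\mathcal G_m)\ge0.99$ for all $m$. Note that
\begin{equation}\label{same}
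\Pi_m=\Pi_{m+1}\quad\text{on }\mathcal G_m .
\end{equation}

Choose a real Schwartz function $\psi$ with integral one and with Fourier transform supported in $[-1,1]$. Set
\[
f_m=\one_{[\lambda_0,\lambda_m]}*T\psi(T\,\cdot),\qquad F_m(\xi)=f_m(M^L(\xi))P^L(\xi).
\]
Then $f_m$ has the form required in Lemma \ref{local}(b), with $|\check f_m(t)|\le C\min\{1,|t|^{-1}\}$. Hence $\|\check f_m\|_{L^1}\le C\log T$. Since $T\eta\ge cT^{1-3\gamma}$ is at least a positive power of $L$,
\begin{equation}\label{sharp}
\|F_m(\xi)-\Pi_m\|=O(L^{-\infty})\quad\text{on }\mathcal G_m .
\end{equation}

For each $j\in\Lambda_L$, extend the restriction of $\xi$ to $B_\ell(j)$ to all of $\Z^3$ by new independent variables with the same law. Let $Z_j$ be defined by this extension. By Markov's inequality, the event
\[
\mathcal G=\Big\{\max_{j\in\Lambda_L}Z_j\le100L^3\,\Ex Z_0\Big\}
\]
has probability at least $0.99$. Put
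\[
\Delta=\big(L^3\,\Ex Z_0+L^{-20}\big)\log T .
\]
We apply Lemma \ref{local}(b) to both $\xi$ and $\xi^q$, with the same extension. On $\mathcal G$ this gives
\begin{equation}\label{near}
\|F_m(\xi)_{ij}\|\le C\Delta\quad(|i-j|>\ell),\qquad
\|(F_m(\xi)-F_m(\xi^q))\chi_j\|\le C\Delta\quad(j\in D_q(2\ell)).
\end{equation}

Now let $Y_{m,q}=X_q(F_m(\xi^q))$. For fixed $m$ these four random variables are independent, because the columns $D_q(3\ell)$ are disjoint. By \eqref{sharp}, \eqref{near} and Lemma \ref{corner}, there is a non-random number $\varrho=CL^{12}\Delta$ such that
\[
|X_1(\Pi_m)-Y_{m,1}|\le\varrho,\qquad|Y_{m,1}+Y_{m,2}+Y_{m,3}+Y_{m,4}|\le\varrho
\]
on $\mathcal G\cap\mathcal G_m$, an event of probability at least $0.98$. By independence and Fubini's theorem, there is a value $y_m\in\C$ of $-(Y_{m,2}+Y_{m,3}+Y_{m,4})$ such that $|Y_{m,1}-y_m|\le\varrho$ with probability at least $0.98$. Therefore
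\begin{equation}\label{conc}
\Pro\big(|X_1(\Pi_m)-y_m|\le2\varrho\big)\ge0.96\qquad\text{with $y_m$ non-random}.
\end{equation}

The events in \eqref{conc} for $m$ and $m+1$ have a common point with $\mathcal G_m$. By \eqref{same}, $|y_{m+1}-y_m|\le4\varrho$. Moreover $|y_0|\le2\varrho$, and Lemma \ref{endpoint} gives $|y_{m_*}|\ge|\Ch|L/2\pi-2\varrho-1$ for large $T$. Adding these inequalities, we obtain
\[
\frac{|\Ch|}{2\pi}\,L-1\le4(m_*+1)\varrho\le CL^{15}\Delta .
\]
Since $\Ch\ne0$, it follows that $\Ex Z_0\ge cL^{-17}/\log T$ for large $T$. By \eqref{Z},
\[
\mom_p(\varphi,T)\ge c\,T^{\gamma(p-34)-2}(\log T)^{-2}.
\]
As $\gamma\uparrow1/3$, the exponent tends to $p/3-40/3$, which exceeds $p/3-14$. Choosing $\gamma$ close enough to $1/3$, depending on $p$, proves Proposition \ref{key}.\qed

\appendix
\section{Appendix: Proof of Proposition \ref{wegner}}

We use spectral averaging, as in \cite{CH}. Let $E_n$ be the $\eps$-orthonormal solutions of $AE_n=\lambda_n\eps E_n$ on $\T_L$ with $\lambda_n>0$. It suffices to bound the expected number $\mathcal N$ of those $\lambda_n$ that lie in $[\lambda-\eta,\lambda+\eta]$, where this interval is contained in a fixed compact subset of $(0,\infty)$.

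Let $E$ be one of these eigenfields, and let $E^\perp$ be its $L^2$-orthogonal projection onto $(\ker\curl)^\perp$. Since $\eps E\perp\ker\curl$, we have $1=\langle E^\perp,\eps E\rangle\le C\|E^\perp\|$. Also $\|\nabla E^\perp\|=\|\curl E\|\le C$. Divide each cell into $N^3$ equal cubes, and let $S_N$ be the projection onto fields that are constant on each small cube. By the Poincar\'e inequality,
\[
c\le\langle E,E^\perp\rangle\le\|S_NE\|\,\|E^\perp\|+\|E\|\,\|(1-S_N)E^\perp\|\le C\|S_NE\|+C/N .
\]
Fix $N$ so large that this forces $\|S_NE\|\ge c$. The range of $S_N$ has an orthonormal basis of $3N^3L^3$ non-random fields $v$, each supported in one cell. With $z=\lambda+i\eta$,
\begin{equation}\label{N}
\mathcal N\le C\sum_v\sum_{|\lambda_n-\lambda|\le\eta}|\langle v,E_n\rangle|^2\le C\eta\sum_v\im\big\langle v,(A-z\eps)^{-1}v\big\rangle .
\end{equation}

Let $v$ be supported in $Q_j$. Fix all the variables except $s=1+g\xi_j$, and put $\Phi(s)=\langle v,u\rangle$ with $u=(A-z\eps)^{-1}v$. If $\operatorname{Re}s>0$ and $\im s\ge0$, the imaginary part of $z\eps$ is strictly positive. So $\Phi$ is analytic near every such $s$, and
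\[
c\lambda\,(\im s)\,\|\chi_ju\|^2\le\im\langle u,z\eps u\rangle=\im\Phi(s)\le\|\chi_ju\| .
\]
Hence $0\le\im\Phi(s)\le C/\im s$. Apply the Poisson formula to the non-negative harmonic function $\im\Phi$ on the upper half-disc with centre $1$ and radius $(1+g)/2$. The Poisson kernel is bounded below on $[1-g,1+g]$, so
\[
\int_{1-g}^{1+g}\im\Phi(s)\,ds\le C\im\Phi(1+i/4)\le C .
\]
The density of $s$ is bounded. Taking expectations in \eqref{N} gives $\Ex\mathcal N\le C\eta L^3$.\qed

\section{Appendix: Proof of Proposition \ref{edges}}

We use a multiscale analysis at fixed frequency \cite{FS,vDK}, and pass to an interval of frequencies by an argument from \cite{ETV}.

Let $M_{\ell,j}$ be the Maxwell operator on the torus of side $2\ell+1$ formed by the cells of $B_\ell(j)$. With $\Gamma_j$ and $\zeta_j$ as in Section 5, put
\[
\Theta_\ell(j,\omega)=C_0\,\ell\,\big\|\chi_j(M_{\ell,j}-\omega)^{-1}\Gamma_j\big\| ,
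\]
with the value $\infty$ on the spectrum. Suppose that $(M^L-\omega)\Psi=0$ on the cells of $B_\ell(j)$. Applying \eqref{comm} to $\zeta_j\Psi$ shows, for a suitable $C_0$, that
\begin{equation}\label{geom}
\|\chi_j\Psi\|\le\Theta_\ell(j,\omega)\max_{|i-j|=\ell}\|\chi_i\Psi\| .
\end{equation}

\medskip\noindent\emph{Step 1: the initial scale.}
Let $\ell_0$ be large and $\kappa=\ell_0^{-1/2}$. The density vanishes to infinite order at $\pm1$. So, with probability at least $1-\ell_0^{-17}$, we have $|\xi_i|\le1-\kappa$ on $B_{\ell_0}(0)$. Let $J$ be the open interval of radius $c\kappa$ about an endpoint of $I_g$, with $c$ small. On this event, Lemma \ref{gaps} with $g(1-\kappa)$ in place of $g$ shows that $\dist(J,\sigma(M_{\ell_0,0}))\ge c\kappa$. By \eqref{comm}, conjugation by $e^{t\dist(x,0)}$ changes the operator by $O(t)$ in norm. Taking $t=c'\kappa$ gives $\Theta_{\ell_0}(0,\omega)\le C\ell_0\kappa^{-1}e^{-c''\kappa\ell_0}$ for $\omega\in J$. Thus the estimate
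\begin{equation}\label{msa}
\sup_{\omega\in J}\Pro\big(\Theta_\ell(0,\omega)>q\big)\le q
\end{equation}
holds with $\ell=\ell_0$ and $q=q_0=\ell_0^{-17}$.

\medskip\noindent\emph{Step 2: induction.}
Assume \eqref{msa} with $\ell\ge\ell_0$ and $q\le\ell^{-17}$. Let $\omega\in J$, $R=(M_{10\ell,0}-\omega)^{-1}$ and $|j|=10\ell$. Suppose that $\Theta_\ell(i,\omega)\le q$ for all $i\in B_{3\ell}(0)$, or for all $i\in B_{3\ell}(j)$, the boxes being taken in the torus. Then four applications of \eqref{geom} give $\|\chi_0R\chi_j\|\le q^4\|R\|$. The two alternatives are independent, so both fail with probability at most $(C\ell^3q)^2$. By Proposition \ref{wegner}, $\|R\|\le q^{-2}$ except with probability $C\ell^3q^2$. Summing over $j$, we get
\[
\Pro\big(\Theta_{10\ell}(0,\omega)>C\ell^3q^2\big)\le C\ell^8q^2 .
\]
For large $\ell_0$ this is \eqref{msa} for the pair $(10\ell,q^{3/2})$, and $q^{3/2}\le(10\ell)^{-17}$. Hence \eqref{msa} holds for all $\ell_n=10^n\ell_0$, with $q_n=q_0^{(3/2)^n}\le e^{-c\ell_n^{1/6}}$.

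\medskip\noindent\emph{Step 3: all frequencies at once.}
For large $|j|$, choose $n$ with $2\ell_n<|j|\le2\ell_{n+1}$. Write $\ell=\ell_n$ and $\delta=q_n^{1/8}$, and let $i\in\{0,j\}$. By \eqref{msa} and Markov's inequality, the set $\{\omega\in J:\Theta_\ell(i,\omega)>q_n\}$ has measure at most $\delta^4$, except with probability $C\delta^4$.

Suppose that some $\omega\in J$ has $\Theta_\ell(i,\omega)>\delta$ and $\dist(\omega,\sigma(M_{\ell,i}))>\delta$. By the resolvent identity, $\Theta_\ell(i,\cdot)>\delta/2$ on a subinterval of $J$ of length $c\delta^3/\ell>\delta^4$. So, outside the exceptional event, $\Theta_\ell(i,\omega)>\delta$ forces $\omega$ to lie within $\delta$ of $\sigma(M_{\ell,i})$. The operators $M_{\ell,0}$ and $M_{\ell,j}$ are independent. By \eqref{count} and Proposition \ref{wegner}, their spectra come within $2\delta$ of each other near $J$ with probability at most $C\ell^6\delta$. Outside an event of probability $C\ell^6\delta$ we therefore have
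\begin{equation}\label{either}
\min\{\Theta_\ell(0,\omega),\Theta_\ell(j,\omega)\}\le\delta\qquad\text{for all }\omega\in J .
\end{equation}

\medskip\noindent\emph{Step 4: dynamics.}
Let $L$ be large, and let $\Psi_m$ be the orthonormal eigenfields of $M^L$ with frequencies in $J$. By \eqref{count} and translation invariance on the torus,
\begin{equation}\label{loctrace}
\Ex\sum_m\|\chi_i\Psi_m\|^2\le C\qquad\text{for every }i .
\end{equation}
For $|f|\le1$, the norm $\|\chi_j(f\one_J)(M^L)\chi_0\|$ is at most $1$, and it is also at most $\sum_m\|\chi_j\Psi_m\|\,\|\chi_0\Psi_m\|$. On the event \eqref{either}, we apply \eqref{geom} to one factor in each term. With \eqref{loctrace} this yields
\[
\Ex\sup_{|f|\le1}\|\chi_j(f\one_J)(M^L)\chi_0\|\le C\ell^6\delta+C\ell^2\delta\le Ce^{-c|j|^{1/6}} .
\]
Let $L\to\infty$. Lemma \ref{local}(a) and Fatou's lemma give the same bound for $M$, with the supremum taken over $f\in C_c^\infty(J)$. Strong limits extend it to Borel functions, which proves \eqref{loc}.

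In the same way, \eqref{loctrace} shows that $\chi_i\one_J(M)$ is almost surely Hilbert--Schmidt. Together with \eqref{loc}, this implies that the orbit $\{e^{-itM}\one_J(M)\Psi\}_{t\in\R}$ is almost surely precompact for every compactly supported $\Psi$. Hence the spectrum in $J$ is pure point.\qed

\end{document}
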